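# Percolation threshold and exact conductance at the transition from the Laughlin liquid to the insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, from the many-body Kubo formula, the conductance of a two-dimensional electron system across the transition from the $\nu=1/3$ liquid to the insulator. The electrons occupy the lowest Landau level, repel through an infinitely strong Haldane pseudopotential, and move in a smooth potential. In the strong-field limit the two-terminal conductance of any sample is $(e^2/h)/(3+w)$, where $w^3/(1+w)^2=e^{(E_c-\mu)/T}$ and $E_c$ is the percolation level of that sample. As $T\to0$, the system separates into a liquid and a depleted area, and the conductance jumps from $0$ to $e^2/3h$. In a Gaussian donor potential of size $L$, the jump occurs when the liquid covers a portion $\frac12+O(L^{-c})$ of the area. At finite temperature the conductance equals the median of the local filling factor.

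---

A strong magnetic field drives a disordered two-dimensional (2D) electron system from a quantum Hall liquid into an insulator. Kukushkin, Fal'ko, Haug, von Klitzing and Eberl [1] compared transport with time-resolved luminescence near this metal-insulator transition (MIT). In six GaAs samples they found the MIT close to the point where the liquid fills half of the area. They concluded that the interacting system separates into two phases and that the MIT is the percolation threshold of the liquid. The evidence was empirical, and the value $\frac12$ was taken from the classical theory of two-component media.

For independent electrons the percolation picture is old [2], and it underlies rigorous proofs of localization [3]. For fractional liquids it has entered as an assumption, in two-phase and puddle-network models [4]. Landauer formulas with fractional exclusion statistics have also been proposed, for ideal gases postulated to obey that statistics [5]. Microscopic studies of the fractional transition rely on small-system numerics [6]. Quantization theorems for interacting electrons treat gapped systems or the clean Laughlin state [7], whereas a phase-separated sample is full of low-energy edge modes. The rigorous theory of the Laughlin liquid in an external potential gives its ground-state energy and density, but not its conductance [8]. We know of no derivation of the fractional MIT, or of the half-area rule, from a many-electron Hamiltonian.

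Such a derivation has to control both the density of the correlated electrons and their motion. Our starting point is the recent proof of the Laughlin gap [9]. It implies that the density operators, projected onto the Laughlin states, retain the algebra of area-preserving maps [10] up to a small error in operator norm. We show that this error does not affect the linear response.

In the present paper we use this fact to calculate the conductance exactly in the strong-field limit, for an arbitrary smooth potential (Theorem 1). We then prove the half-area rule for a random potential, with a finite-size error bound (Theorem 2). We assume no phase separation, edge theory or local equilibrium.

We measure lengths in units of the correlation length of the potential and energies in units of its amplitude, and set $\hbar=e=k_B=1$. The magnetic length $\ell$ is the small parameter, and $M=1/(2\pi\ell^2)$ is the flux density. The orbitals are $\varphi_k\propto z^ke^{-|z|^2/4\ell^2}$, with $z=x-iy$ and annihilators $c_k$. Positive constants $C,c$ do not depend on $\ell$.

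Let $H$ be the sum, over all pairs of electrons, of the projectors onto relative angular momentum one. Its kernel $\mathcal Z$ in Fock space consists of the Laughlin states with arbitrary quasiholes: $\prod_{i<j}(z_i-z_j)^3$ times a symmetric holomorphic function and the Gaussian factor [11]. Let $P$ project onto $\mathcal Z$. The gap theorem [9] states that in the plane, for every particle number,

$$H\ge\gamma(1-P),\qquad \gamma=1/25. \tag{1}$$

For a real function $f$, let $\hat f$ be its projection onto the Landau level, $N_f$ the second quantization of $\hat f$, and $A_f=PN_fP$. By the Pauli principle, the norm of a second-quantized operator is at most the one-particle trace norm. Hence

$$\|N_f\|\le M\|f\|_{L^1}. \tag{2}$$

We call a function *confining* if it is smooth and equals $ar^2+b$, with $a>0$, outside a compact set. The operator $N_{ar^2+b}$ is a combination of particle number and angular momentum, so it commutes with $P$.

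The sample is a channel along $x$ with a smooth potential $V$. For $|x|\ge x_0$ it becomes two straight leads, $V=E_0+\omega(y)$. Here $\omega$ is even, vanishes for $|y|\le y_0$, and has $\omega'>0$ for $y>y_0$. We assume $V\le C(1+y^2)$, and $V\to\infty$ as $|y|\to\infty$ uniformly in $x$. Otherwise $V$ is arbitrary. The *percolation level* $E_c$ is the infimum of the energies $E$ for which $\{V<E\}$ connects the axes of the two leads.

To make the system finite, we close the leads by a confining potential $V_\Lambda\ge V$ that equals $V$ for $r\le\Lambda$. The Hamiltonian is

$$K=A_{V_\Lambda-\mu}\quad\text{on }\mathcal Z .$$

This is the hard-core limit $V_1\to\infty$ of $V_1H+N_{V_\Lambda-\mu}$. Brackets denote the Gibbs average at temperature $T$.

We define the conductance by the two-terminal Kubo formula [12]. Let $\theta(x)$ be a smooth step from 0 to 1, located in the left lead. Let $\zeta(E)$ be a smooth cutoff, equal to 1 below some $E_1>\mu$ and to 0 above $E_1+1$. Put $f=\theta(x)\zeta(V_\Lambda)$, so that $A_f$ counts the electrons to the right of the step.

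Switching on the bias $-FA_f$ at $t=0$ produces, to first order in $F$, the current $d\langle A_f\rangle/dt=iF\langle[A_f(t),A_f]\rangle$. In units of $e^2/h$ the conductance is therefore

$$g_\ell(s)=2\pi i\,\langle[A_f(t),A_f]\rangle,\qquad t=s/\ell^2, \tag{3}$$

where $s$ is the time in units of the drift time. We express the result through the Haldane–Wu distribution [13],

$$n(u)=\frac1{3+w},\qquad \frac{w^3}{(1+w)^2}=e^{u},\quad w>0. \tag{4}$$

**Theorem 1.** *Let $\ell\to0$ with $T\to T_*\ge0$ and $T/\ell^2\to\infty$. Put $\nu(E)=n((E-\mu)/T_*)$ if $T_*>0$. If $T_*=0$, put $\nu(E)=\frac13$ for $E<\mu$ and $\nu(E)=0$ otherwise, and assume that $\mu$ is neither $E_c$ nor a critical value of $V$. Then the coarse-grained filling factor is $\nu(V(\mathbf r))$: for every smooth $h$ supported in $r<\Lambda$,*

$$M^{-1}\langle A_h\rangle\to\int h\,\nu(V)\,d^2r .$$

*The dc conductance is*

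$$g\equiv\lim_{E_1\to\infty}\ \lim_{s\to\infty}\ \lim_{\Lambda\to\infty}\ \lim_{\ell\to0}\ g_\ell(s)=\nu(E_c). \tag{5}$$

We begin the proof with the transport. Write $\{f,h\}=f_xh_y-f_yh_x$.

**Lemma 1.** *Let $f\in C_c^\infty$, and let $h$ be in $C_c^\infty$ or confining. Then*

$$\big\|[A_f,A_h]-i\ell^2A_{\{f,h\}}\big\|\le C\ell^2. \tag{6}$$

*The constant is uniform for bounded supports and bounded derivatives.*

*Proof.* For $h=ar^2+b$ the relation is exact, because $N_h$ generates rotations and commutes with $P$. So let $h\in C_c^\infty$.

The guiding-centre coordinates obey $[\hat x,\hat y]=i\ell^2$, and $\hat f$ has the Weyl symbol $e^{\ell^2\Delta/4}f$. By the Moyal expansion, the symbol of $[\hat f,\hat h]-i\ell^2\widehat{\{f,h\}}$ is $O(\ell^4)$ in the Schwartz class. Its trace norm is then $O(\ell^2)$ [14]. Thus (6) holds with $N$ in place of $A$. Since

$$[A_f,A_h]=P[N_f,N_h]P-PN_f(1-P)N_hP+PN_h(1-P)N_fP,$$

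it remains to show that $\|(1-P)N_fP\|\le C\ell$.

Let $\varphi_0^{\mathbf a},\varphi_1^{\mathbf a}$ be the first two orbitals centred at $\mathbf a$, and let $B_{\mathbf a}=c(\varphi_1^{\mathbf a})c(\varphi_0^{\mathbf a})$. This operator removes a pair with relative angular momentum one, whose centre of mass is in a coherent state. Completeness of these states gives

$$H=\int\frac{d^2a}{\pi\ell^2}\,B_{\mathbf a}^\dagger B_{\mathbf a}.$$

Since $B_{\mathbf a}P=0$,

$$B_{\mathbf a}N_fP=\big[c(\hat f\varphi_1^{\mathbf a})\,c(\varphi_0^{\mathbf a})+c(\varphi_1^{\mathbf a})\,c(\hat f\varphi_0^{\mathbf a})\big]P .$$

An affine function acts only on the centre of mass of the pair, so the right side vanishes for affine $f$. We may therefore subtract from $f$ its first-order Taylor polynomial at $\mathbf a$.

The remainder is $O(|\mathbf r-\mathbf a|^2)$. It vanishes within the distance $d_{\mathbf a}=\operatorname{dist}(\mathbf a,\operatorname{supp}f)$ of $\mathbf a$. Hence $\|B_{\mathbf a}N_fP\|\le C\ell^2e^{-d_{\mathbf a}^2/8\ell^2}$. Integrating over $\mathbf a$ and using (1), we obtain

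$$\gamma\|(1-P)N_fP\|^2\le\|PN_fHN_fP\|\le C\ell^2 .\qquad\square$$

Let $\Phi_s$ be the area-preserving flow with velocity $(h_y,-h_x)$, and let $f_s=f\circ\Phi_s$. Differentiate $e^{i\sigma A_h/\ell^2}A_{f_{s-\sigma}}e^{-i\sigma A_h/\ell^2}$ with respect to $\sigma$. By (6) the derivative is bounded uniformly in $\ell$, so

$$\big\|e^{isA_h/\ell^2}A_f\,e^{-isA_h/\ell^2}-A_{f_s}\big\|\le C_s . \tag{7}$$

The same argument applies when $f$ is confining and $h\in C_c^\infty$.

The error in (7) is small compared with $\|A_f\|$, which can be of order $\ell^{-2}$. This is not enough for (3), because the commutator there is itself only of order one. The next lemma removes the error. In it, $\Phi_s$ is the drift in the potential $V_\Lambda$.

**Lemma 2.** *For fixed $s$, $\Lambda$ and $E_1$,*

$$\big|g_\ell(s)+M^{-1}\langle A_{\{f_s,f\}}\rangle\big|\le C_s\big(\ell T^{-1/2}+\ell^2T^{-1}+\ell^2\big). \tag{8}$$

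*Proof.* Let $\rho$ be the Gibbs state. We use the Duhamel scalar product [15],

$$(B,X)=\int_0^1\operatorname{Tr}\big(\rho^\tau B^\dagger\rho^{1-\tau}X\big)\,d\tau .$$

It satisfies $(B,B)\le\|B\|^2$. For self-adjoint $B$ and $\dot X=i[K,X]$, it obeys Kubo's identity $i\langle[B,X]\rangle=(B,\dot X)/T$.

Take $X=A_f$ and set $Y^2=(\dot X,\dot X)/T$. By (6), $\dot X=\ell^2A_{\{f,V_\Lambda\}}+R$ with $\|R\|\le C\ell^2$. Therefore

$$Y^2=i\ell^2\langle[A_{\{f,V_\Lambda\}},A_f]\rangle+(R,\dot X)/T\le C\ell^2+C\ell^2T^{-1/2}Y .$$

We bounded the commutator by (6) and (2), and the last term by the Schwarz inequality. It follows that $Y\le C(\ell+\ell^2T^{-1/2})$. For every bounded self-adjoint $B$, then,

$$|\langle[B,A_f]\rangle|\le\|B\|\,T^{-1/2}Y\le C\|B\|\big(\ell T^{-1/2}+\ell^2T^{-1}\big).$$

Apply this to $B=A_f(t)-A_{f_s}$, which is bounded by (7). Evaluating the remaining commutator $[A_{f_s},A_f]$ by (6) gives (8). $\square$

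The conductance is now expressed through the equilibrium density, which we obtain from the free energy. Define

$$\Pi(u)=M^{-1}\ln\operatorname{Tr}_{\mathcal Z}e^{-A_u},\qquad p(u)=\ln(1+1/w),$$

with $w=w(u)$ as in (4). Then $p'=-n$. The state counting used below is Haldane's [13], and the zero-temperature counterpart of the lemma is the bathtub principle of Ref. [8].

**Lemma 3.** *For every confining $u$, $\Pi(u)\to\int p(u(\mathbf r))\,d^2r$ as $\ell\to0$.*

*Proof. (i) Reduction to a radial potential.* By (2), $|\Pi(u)-\Pi(u')|\le\|u-u'\|_{L^1}$. By (7), $\Pi(u\circ\Phi)-\Pi(u)\to0$ for any finite product $\Phi$ of flows generated by functions in $C_c^\infty$.

Such a flow can exchange two adjacent squares, up to a set of arbitrarily small area. Indeed, fill their union with concentric similar rounded rectangles, take the enclosed area as the generator, and cut it off near the centre and the boundary. Half a period of this flow is a point reflection.

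Products of exchanges give any permutation of the squares of a fine grid. Sorting the squares by the value of $u$ brings $u\circ\Phi$ arbitrarily close in $L^1$ to the radially increasing rearrangement of $u$. We write this rearrangement as $v(\pi r^2)$. It has the same value of $\int p$. The function $v$ is continuous, and affine for large argument.

A radial potential is diagonal in the orbitals. Its $k$th eigenvalue is the average of $v$ over a gamma distribution with mean $\alpha_k=(k+1)/M$ and variance $\alpha_k/M$. Replacing these averages by $v(\alpha_k)$ costs $o(M)$ in trace norm. We may therefore use

$$N^v=\sum_kv(\alpha_k)c_k^\dagger c_k,\qquad \Pi[v]=M^{-1}\ln\operatorname{Tr}_{\mathcal Z}e^{-PN^vP},$$

and we must show that $\Pi[v]\to\int_0^\infty p(v(\alpha))\,d\alpha$.

*(ii) Two exact counts.* Consider zero modes of $j$ electrons within $m$ consecutive orbitals, starting at $k_0$. They are $\prod_iz_i^{k_0}\prod_{i<i'}(z_i-z_{i'})^3$ times a symmetric polynomial of degree at most $m-1-3(j-1)$ in each variable. Their number is $\binom{m-2j+2}{j}$. This is also the number of ways to place $j$ particles on $m$ sites with spacings at least three.

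At constant $u$, the partition function of these states obeys $\Xi_m=\Xi_{m-1}+e^{-u}\Xi_{m-3}$. The positive root of $\lambda^3-\lambda^2=e^{-u}$ is $\lambda=1+1/w$. Hence

$$m^{-1}\ln\Xi_m\to p(u). \tag{9}$$

Next, let $v_0$ be affine with positive slope. Then $N^{v_0}$ commutes with $P$ and depends only on the particle number and the angular momentum. At fixed values of both, the zero modes are counted by partitions $\kappa_1\le\dots\le\kappa_j$. The map $k_i=\kappa_i+3(i-1)$ identifies these with configurations of spacing at least three. The trace is thus exactly the partition function of this lattice gas in the potential $v_0$.

Cut the lattice into short blocks. Dropping the constraint between blocks gives an upper bound, and leaving two empty sites between blocks gives a lower bound. The distant tail is bounded by the Fermi-gas value. By (9),

$$\Pi[v_0]\to\int_0^\infty p(v_0)\,d\alpha . \tag{10}$$

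*(iii) Shell states.* In orbital form, $H=\sum_{J\ge1}b_J^\dagger b_J$ with $b_J=\sum_ke_{Jk}c_{J-k}c_k$ and

$$e_{Jk}=(2k-J)\left[\frac{1}{2^{J+1}J}\binom Jk\right]^{1/2},\qquad |e_{Jk}|\le CJ^{-1/4}e^{-c(2k-J)^2/J}. \tag{11}$$

A *shell state* on a compact interval $I$ is a family of density matrices $\Gamma$, indexed by $\ell$, with three properties. They commute with the particle number, they occupy only orbitals with $\alpha_k\in I$, and $\operatorname{Tr}\Gamma H\to0$. Let $\mathcal S$ denote entropy, and put

$$F_v(\Gamma)=M^{-1}\big[\mathcal S(\Gamma)-\operatorname{Tr}\Gamma N^v\big].$$

Every shell state satisfies

$$F_v(\Gamma)\le\Pi[v]+o(1). \tag{12}$$

To see this, note that $\varepsilon=\operatorname{Tr}\Gamma(1-P)\to0$ by (1). Hence $\Gamma_P=P\Gamma P/(1-\varepsilon)$ approaches $\Gamma$ in trace norm. Both states have at most $CM$ particles and angular momentum at most $CM^2$. On that subspace $\|N^v\|\le CM$, so their energies differ by $o(M)$.

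Removing the off-diagonal blocks of $\Gamma$ with respect to $P$ cannot lower the entropy, and $\Gamma$ has rank at most $2^{CM}$. Thus $\mathcal S(\Gamma)\le\mathcal S(\Gamma_P)+\ln2+C\varepsilon M$. The Gibbs variational principle on $\mathcal Z$ now gives (12).

A product of finitely many shell states on disjoint compact intervals is again a shell state, and $F_v$ is additive for it. Indeed, only $J\le CM$ contribute to its interaction energy. The terms of $b_J$ that involve two different intervals have $|2k-J|\ge cM$, and are exponentially small by (11).

*(iv) Lower bound.* Choose short disjoint intervals that nearly cover $[0,R]$. On each, take the grand-canonical mixture of the zero modes counted in (9), with $u$ equal to the maximum of $v$ on that interval. Apply (12) to their product, refine the intervals, and let $R\to\infty$. This gives $\liminf\Pi[v]\ge\int p(v)\,d\alpha$.

*(v) Upper bound for one shell.* For a shell state on $I$ and a constant $u$, we claim that

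$$\limsup F_u(\Gamma)\le|I|\,p(u). \tag{13}$$

Choose an affine $v_0$ with positive slope that equals $u$ at the right end of $I$. Then $F_u(\Gamma)\le F_{v_0}(\Gamma)$. Multiply $\Gamma$ by the trial states of step (iv) for $v_0$, placed outside $I$. By (12) and (10),

$$\limsup F_{v_0}(\Gamma)+\int_{[0,\infty)\setminus I}p(v_0)\,d\alpha\le\int_0^\infty p(v_0)\,d\alpha .$$

Sending the slope to zero proves (13).

*(vi) Upper bound in general.* Let $\Gamma$ be the Gibbs state on $\mathcal Z$, so that $\Pi[v]=F_v(\Gamma)$. We split it by Fock-space localization [16]. Take a finite smooth partition $\sum_j\chi_j^2+\chi_\infty^2=1$. The $\chi_j$ are supported in short intervals $I_j$ that cover $[0,R]$, with overlaps of small total length. The function $\chi_\infty$ is supported in $\alpha\ge R-1$.

Second-quantize the isometry $\varphi_k\mapsto(\chi_j(\alpha_k)\varphi_k)_j$, including $j=\infty$. It carries $\Gamma$ to a state on a product of Fock spaces. Normal-ordered averages in its marginal $\Gamma_j$ are obtained from those in $\Gamma$ by the substitution $c_k\to\chi_j(\alpha_k)c_k$. The energies of the marginals add up exactly, and entropy is subadditive. Therefore

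$$\Pi[v]\le\sum_jF_v(\Gamma_j)+F_v(\Gamma_\infty).$$

The last term is at most $M^{-1}\sum_{\alpha_k\ge R-1}\ln(1+e^{-v(\alpha_k)})$, which is small for large $R$.

Each of the other $\Gamma_j$ is a shell state. In its interaction energy, $e_{Jk}$ is multiplied by $\chi_j(\alpha_k)\chi_j(\alpha_{J-k})$. Since $b_J\Gamma=0$, we may subtract from this factor the constant $\chi_j(\alpha_{J/2})^2$. The first-order Taylor terms cancel. The difference is $O((2k-J)^2/M^2)$, and it vanishes for $J>CM$. By (11),

$$\operatorname{Tr}\Gamma_jH\le\sum_{J\le CM}\Big(\frac{C}{M^{2}}\sum_k(2k-J)^2|e_{Jk}|\Big)^2\le\frac{C}{M^{4}}\sum_{J\le CM}J^{5/2}=O(M^{-1/2}).$$

Now (13) gives $\limsup F_v(\Gamma_j)\le|I_j|\,p(\min_{I_j}v)$. Refining the partition and letting $R\to\infty$ completes the proof. $\square$

We can now prove Theorem 1. For $h\in C_c^\infty$, consider

$$\Omega(T,\epsilon)=T\,\Pi\big((V_\Lambda-\mu+\epsilon h)/T\big).$$

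Lemma 3 gives its limit at fixed $T>0$. Since $\Omega$ is increasing in $T$, the convergence is locally uniform. It is also convex in $T$, so for $T\le T_0$,

$$2\Omega(T_0,\epsilon)-\Omega(2T_0,\epsilon)\le\Omega(T,\epsilon)\le\Omega(T_0,\epsilon).$$

Letting $\ell\to0$ and then $T_0\to0$, we find that for $T_*=0$ the limit of $\Omega$ is $\frac13\int(\mu-V_\Lambda-\epsilon h)_+\,d^2r$.

Convexity in $\epsilon$ allows us to differentiate the limit at $\epsilon=0$:

$$M^{-1}\langle A_h\rangle\to\int h\,\nu(V_\Lambda)\,d^2r . \tag{14}$$

For $T_*=0$ this requires that $\{V_\Lambda=\mu,\ h\ne0\}$ have zero area. The condition holds for $h$ supported in $r<\Lambda$, which proves the first assertion. For large $\Lambda$ it also holds for $h=\{f_s,f\}$. On the level $\mu$ this function vanishes away from the step, and at the step $V_\Lambda=V$.

Insert (14) into (8). For $T_*>0$, integration by parts gives

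$$\lim_{\ell\to0}g_\ell(s)=-\int\nu(V_\Lambda)\{f_s,f\}\,d^2r=-\int\nu'(V_\Lambda)\,f_s\,\{f,V_\Lambda\}\,d^2r .$$

For large $\Lambda$, we have $\{f,V_\Lambda\}=\zeta(V)\theta'(x)\omega'(y)$. Trajectories that start on its support do not reach $r=\Lambda$ within the time $s$.

For $E>E_0$, let $\pm y_E$, with $y_E>0$, be the two solutions of $E_0+\omega(y)=E$. Changing variables from $y$ to $E$ yields

$$\lim_{\ell\to0}g_\ell(s)=\int\zeta(E)^2\,\mathcal T_s(E)\,\big(-d\nu(E)\big), \tag{15}$$

$$\mathcal T_s(E)=\int\theta'(x)\big[\theta(\Phi_s(x,y_E))-\theta(\Phi_s(x,-y_E))\big]\,dx .$$

Here $\theta$ is evaluated at the $x$ coordinate, and $\mathcal T_s=0$ for $E\le E_0$. The function $\mathcal T_s$ is bounded by one and is continuous for $E\ne E_0$. Letting $T_*\downarrow0$ in the equality of the two integrals therefore extends (15) to $T_*=0$.

Let $E>E_0$ be a regular value of $V$. The line $y=-y_E$ drifts to $x=-\infty$ and does not contribute as $s\to\infty$. The line $y=y_E$ enters the sample. It belongs to a nonsingular level curve that is not closed, so it must leave through one of the leads.

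- If it leaves on the right, the side of the curve on which $V<E$ joins the two leads. Then $E\ge E_c$ and $\mathcal T_s(E)\to1$.
- If it returns on the left, it separates the interior of the left lead from the right lead. Then $E\le E_c$ and $\mathcal T_s(E)\to0$.

Critical values have measure zero by Sard's theorem, and for $T_*=0$ the value $\mu$ is regular by assumption. By dominated convergence, (15) tends to $\int_{E_c}^\infty\zeta^2\,(-d\nu)$. Letting $E_1\to\infty$ proves (5). $\square$

It remains to relate $E_c$ to the portion of the area occupied by the liquid. Let $U$ be planar white noise convolved with $q\propto(1+r^2)^{-3/2}$, normalized to unit variance. The Fourier transform of $q$ is proportional to $e^{-k}$, the form factor of a remote donor layer. We take

$$V=\omega(y)+\psi(x)U(\mathbf r)+(1-\psi(x))E_0,\qquad E_0<0 .$$

The smooth function $\psi$ lies between 0 and 1, equals 1 for $|x|\le L$, and vanishes for $|x|\ge L+1$. The walls have $y_0=L$ and satisfy $\omega(y)\ge|y|$ for $|y|\ge2L$. Almost surely, $V$ meets the assumptions of Theorem 1.

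In the square $|x|,|y|\le L$ we have $V=U$. Let $S(E)$ be the portion of this square in which $U<E$. By Theorem 1, at $T_*=0$ the portion of the liquid is $S_l=S(\mu)$, and the rest of the square is depleted.

**Theorem 2.** *There are constants $c,C>0$ such that, with probability tending to one as $L\to\infty$,*

$$|E_c|\le L^{-c},\qquad \big|S(E_c)-\tfrac12\big|\le CL^{-c}. \tag{16}$$

*On this event, under the assumptions of Theorem 1 with $T_*=0$,*

$$g=\tfrac13\ \text{ if }\ S_l>\tfrac12+CL^{-c},\qquad g=0\ \text{ if }\ S_l<\tfrac12-CL^{-c}.$$

*For $T_*>0$, the local filling factor exceeds $g$ on a portion $\frac12+O(L^{-c})$ of the square, and $g\to n(-\mu/T_*)$ in probability.*

*Proof.* We use Theorem 1.15 of Muirhead and Vanneuville [17], whose examples include our kernel $q$. It provides $c>0$ with the following property. For $\delta=L^{-c}$, the set $\{U\ge-\delta\}$ crosses any fixed rectangle, dilated by $L$, with probability tending to one. We may take $c<1$. By symmetry, the same holds for $\{U\le\delta\}$.

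A horizontal crossing of $[-2L,2L]\times[-L,L]$ by $\{U\le\delta\}$ joins the two leads inside $\{V\le\delta\}$. Hence $E_c\le\delta$.

The maximum of $|U|$ over a unit square has Gaussian tails. A union bound shows that, with probability tending to one, $V>0$ throughout $|x|\le L$, $|y|\ge2L$. A vertical crossing of $[-L,L]\times[-2L,2L]$ by $\{U\ge-\delta\}$ then completes a barrier between the leads on which $V\ge-\delta$. Hence $E_c\ge-\delta$.

The mean of $S(\pm\delta)$ is $\frac12+O(\delta)$. By Gebelein's inequality, the covariance of two level-set indicators is at most the absolute value of the correlation of the underlying Gaussian variables. That correlation is integrable, so the variance of $S(\pm\delta)$ is $O(L^{-2})$. Chebyshev's inequality and the monotonicity of $S$ give (16).

The remaining statements follow from (5), because $\nu(E)$ is continuous and strictly decreasing for $T_*>0$. $\square$

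The results are collected in Table I. The resistance is $(3+w)h/e^2$, so $w$ is the excess over the resistance of the ideal liquid. It is activated on both sides of the MIT. On the liquid side the activation energy carries the factor $\frac13$ of the quasihole charge. The curves $g(\mu)$ for different temperatures all cross at $\mu=E_c$, where $w^3=(1+w)^2$ and $g\approx0.194$.

**Table I.** The three regimes of a large sample at low positive temperature.

| | $\mu<E_c$ | $\mu=E_c$ | $\mu>E_c$ |
|---|---|---|---|
| Portion $S(\mu)$ | below $\frac12$ | $\frac12$ | above $\frac12$ |
| $w$ | $\simeq e^{(E_c-\mu)/T}$ | $\approx2.148$ | $\simeq e^{-(\mu-E_c)/3T}$ |
| $g$ as $T\to0$ | $0$ | $\approx0.194$ | $\frac13$ |

The derivation has definite limits. The short-range repulsion is infinite, and the long-range Coulomb interaction is omitted. The limit $\ell\to0$ precedes the limits of long time and large size. We therefore make no statement about the region $T\lesssim\ell^2$, where tunnelling between edges matters [18], or about quantum critical exponents. The insulating phase of the model is depleted, so the power-law luminescence tail of Ref. [1] is not derived here.

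Within this model, the half-area rule observed in Ref. [1] follows from the many-electron Hamiltonian. The Laughlin liquid gives way to the insulator when it ceases to percolate, at $S_l=\frac12$ and mean filling factor $\frac16$. At finite temperature, where the two phases are no longer sharply separated, the rule takes a more general form: the conductance in units of $e^2/h$ is the median of the local filling factor.

---

[1] I. V. Kukushkin, V. I. Fal'ko, R. J. Haug, K. von Klitzing, and K. Eberl, arXiv:cond-mat/9604153.

[2] R. F. Kazarinov and S. Luryi, Phys. Rev. B **25**, 7626 (1982); S. V. Iordansky, Solid State Commun. **43**, 1 (1982); S. A. Trugman, Phys. Rev. B **27**, 7539 (1983).

[3] J.-M. Combes and P. D. Hislop, Commun. Math. Phys. **177**, 603 (1996); W.-M. Wang, J. Funct. Anal. **146**, 1 (1997).

[4] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994); E. Shimshoni and A. Auerbach, arXiv:cond-mat/9607031.

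[5] L. G. C. Rego and G. Kirczenow, arXiv:cond-mat/9810016; I. V. Krive and E. R. Mucciolo, arXiv:cond-mat/9810247; S. B. Isakov, T. Martin, and S. Ouvry, arXiv:cond-mat/9811391.

[6] D. N. Sheng *et al.*, arXiv:cond-mat/0302533.

[7] M. B. Hastings and S. Michalakis, Commun. Math. Phys. **334**, 433 (2015); S. Bachmann, S. Schraven, J. Shapiro, and S. Warzel, arXiv:2608.27767.

[8] E. H. Lieb, N. Rougerie, and J. Yngvason, arXiv:1701.09064; N. Rougerie and J. Yngvason, arXiv:1707.05059.

[9] OpenAI, *A Fock-space inequality and the Laughlin spectral gap* (2026), github.com/openai/math, Sec. 7. Q. Gao, arXiv:2610.12700, Corollary 1.3, gives (1) with $\gamma>1/5$. For the sphere, see also M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[10] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986); S. Iso, D. Karabali, and B. Sakita, Phys. Lett. B **296**, 143 (1992); A. Cappelli, C. A. Trugenberger, and G. R. Zemba, Nucl. Phys. B **396**, 465 (1993).

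[11] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[12] E. N. Economou and C. M. Soukoulis, Phys. Rev. Lett. **46**, 618 (1981); D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).

[13] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); A. Dasnières de Veigy and S. Ouvry, Phys. Rev. Lett. **72**, 600 (1994).

[14] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chaps. 7 and 9.

[15] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[16] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] S. Muirhead and H. Vanneuville, arXiv:1806.11545.

[18] P. Fendley, A. W. W. Ludwig, and H. Saleur, arXiv:cond-mat/9408068.
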